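\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{A maximum principle for the monodromy of $p$-adically uniformized varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{satz}{Theorem}[section]
\newtheorem{lem}[satz]{Lemma}
\newtheorem{pro}[satz]{Proposition}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\WW}{{\mathcal W}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tK}{\widetilde{\mathcal K}}

\begin{document}
\maketitle
\footnote[0]{2020 \textit{Mathematics Subject Classification}. Primary 14F30; Secondary 20C08}
\footnote[0]{\textit{Key words and phrases}. Drinfel'd's symmetric space, monodromy weight conjecture, Hecke algebra}

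\begin{abstract}
Grosse-Kl\"onne proved the monodromy weight conjecture for the de Rham cohomology of a compact quotient $X_{\Gamma}$ of Drinfel'd's symmetric space of dimension $d\ge2$, with coefficients in any finite dimensional representation of $\Gamma$. We give a direct proof. In each weight, the cone of the monodromy operator is computed by a complex of functions on the chambers of the building. In all but the two extreme weights this complex carries an averaging operator homotopic to the identity, so by the maximum principle only the constant functions contribute to its cohomology. The vanishing theorems and dimension formulas on which the original proof depends come out as consequences, and so does the case of trivial coefficients.
\end{abstract}

\begin{center} {\bf Introduction}
\end{center}

Let $K$ be a finite extension of ${\mathbb Q}_p$ whose residue field $k$ has $q$ elements. Removing the $K$-rational hyperplanes from ${\mathbb P}^d_K$ leaves Drinfel'd's symmetric space $X$; we write ${\mathfrak X}$ for its standard semistable formal model \cite{mus}. As in \cite{gk}, we fix a discrete, torsionfree, cocompact subgroup $\Gamma\subset{\rm PGL}_{d+1}(K)$ for which $\Gamma\backslash{\mathfrak X}$ is strictly semistable, and a finite dimensional $K[\Gamma]$-module $M$. It defines a local system on $X_{\Gamma}=\Gamma\backslash X$.

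{\bf (a)} The Hyodo-Kato isomorphism of \cite{hk} identifies $H^m_{dR}(X_{\Gamma},M)$ with the log convergent cohomology of the special fibre. This gives it a $K$-linear $q$-power Frobenius $\varphi$ and a monodromy operator $N$, with $N\varphi=q\varphi N$. Put
$$H^{r,s}=\Ker\bigl(\varphi-q^s\,|\,H^{r+s}_{dR}(X_{\Gamma},M)\bigr).$$
Let $F^{\bullet}_{\Gamma}$ be the filtration of $H^d_{dR}(X_{\Gamma},M)$ given by the spectral sequence of the covering $X\to X_{\Gamma}$. We reprove the main theorem of \cite{gk} (Theorem 3.3 there) in the following form.\\

{\bf Theorem.} {\it Let $d\ge2$. The monodromy weight conjecture holds for every $H^m_{dR}(X_{\Gamma},M)$: this space is the sum of the $H^{r,s}$ with $r+s=m$, and $N^{s-r}:H^{r,s}\to H^{s,r}$ is bijective for $r\le s$. If $H^0(\Gamma,M)=0$, then in $H^d_{dR}(X_{\Gamma},M)$ we have
$$F^r_{\Gamma}=\im(N^r)=\Ker(N^{d+1-r})\quad\quad(0\le r\le d+1).$$}

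In \cite{gk} one may also compose $\varphi$ with an automorphism of $M$ some power of which is a scalar. This only shifts the weights; see the remark ending section \ref{monosec}. The second group of results in \cite{gk}, on weak admissibility and Hodge spectral sequences for $\Gamma$ of arithmetic type, is not our subject.

{\bf (b)} For $M=K$ the conjecture was proved by Ito \cite{ito}, who established the Hodge standard conjecture for the strata of the special fibre, and by de Shalit \cite{desh}, who built on his work with Alon on harmonic cochains \cite{ads}. Dat \cite{dat} treated the $\ell$-adic analog (see also \cite{mieda}). He splits the cohomology complex of $X$, computes the Ext algebra of the generalized Steinberg representations, and uses the list of those among them which are unitary.

The proof for general $M$ in \cite{gk} compares the rank of $N^d$ with $\dim H^d_{dR}(X_{\Gamma},M)$. The dimension is taken from Schneider \cite{schn}; it rests on the computation of $H^*_{dR}(X)$ by Schneider and Stuhler \cite{ss} and on the representation theory of ${\rm PGL}_{d+1}(K)$. To find the rank, $N^d$ is expressed by residues, using Steenbrink's complex and the explicit construction of the Hyodo-Kato isomorphism. Then the residue isomorphism of Schneider and Teitelbaum \cite{st}, a decomposition due to Garland \cite{gar} and a unitarity theorem of Margulis are applied. For trivial coefficients \cite{desh} and \cite{ito} are quoted.

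{\bf (c)} Of these ingredients we keep only the theorem of Margulis. We do not compute $N$ or any of its powers. By definition $N$ is a connecting homomorphism, so there are exact sequences
$$\tH^{r,s}\longrightarrow H^{r,s}\stackrel{N}{\longrightarrow}H^{r+1,s-1}\longrightarrow\tH^{r+1,s},$$
where $\tH$ is the cohomology of the absolute logarithmic de Rham complex. Suppose for simplicity that $H^0(\Gamma,M)=0$. We show that $\tH^{r,s}=0$ for all $r$ and all $1\le s\le d$, which says that $N$ is bijective wherever it can be.

The \v{C}ech complex computing $\tH^{\bullet,s}$ consists of tuples of $\Gamma$-equivariant $M$-valued functions on the chambers of the building. Replace each function by its mean over the chambers which lie at a suitable translation from the given one. This operator $U$ is homotopic to the identity. But only constant functions are equal to their mean, so $1-U$ is invertible and the complex is acyclic. For $d=1$ this is the fact that harmonic functions on a finite connected graph are constant.

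{\bf (d)} We use the description of ${\mathfrak X}$, the basic properties of log convergent and rigid cohomology recalled in sections \ref{cohsec} and \ref{appsec}, and textbook facts on buildings and Hecke algebras. Beyond these we quote two results, both of which are also quoted in \cite{gk}. Fix an embedding $K\to{\mathbb C}$, and call $M$ {\it unitary} if $M\otimes_K{\mathbb C}$ has a $\Gamma$-invariant positive definite hermitian form.\\
(i) If $d\ge2$, every $M$ is unitary (\cite{mar} IX, Theorem (5.12)(i)).\\
(ii) $\varphi$ preserves $F^{\bullet}_{\Gamma}$ and acts by $q^{d-r}$ on $F^r_{\Gamma}/F^{r+1}_{\Gamma}$ (\cite{hk} Theorem 7.3, which uses an acyclicity theorem from \cite{res}). We need this only to recognize $F^{\bullet}_{\Gamma}$ as the weight filtration.

Several ideas below have earlier sources. The description of the cohomology of the strata by logarithmic forms and residues is due to de Shalit \cite{res}, and the extensions (\ref{rows}) are counterparts of those studied in \cite{ads} and \cite{desh}. Proposition \ref{local} is a Hecke algebra version of this description, which we prove by a count. Exterior powers of reflection representations of Hecke algebras go back to \cite{cik}. The resolution in Lemma \ref{resol} is well known, see \cite{os} section 2.2, and formula (\ref{comm}) is a case of Bernstein's relations. That the boundedness of unitary representations forces cohomology to vanish is the idea behind Casselman's approach \cite{cas} to Garland's theorem. Our contribution is to apply this idea to the cone of $N$, where it takes the elementary form of Proposition \ref{acyc}.

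{\bf (e)} Section \ref{cohsec} sets up the two \v{C}ech spectral sequences. Section \ref{burausec} is purely algebraic and contains the maximum principle. Section \ref{stratasec} relates it to the strata, and section \ref{monosec} concludes. The appendix section \ref{appsec} verifies two standard facts on the strata.\\

{\it Notations:} We fix a uniformizer $\pi$ of $K$ and put $n=d+1\ge2$ and $S={\mathbb Z}/n$. Subsets of $S$ are also viewed as periodic subsets of ${\mathbb Z}$. For $I\subset S$ the letter $J$ always denotes $S-I$. The standard basis of $K^S$ is $(\delta_i)_{i\in S}$.

\section{Log convergent cohomology and spectral sequences}
\label{cohsec}

The vertices of the Bruhat-Tits building are the homothety classes of lattices in the space $K^n$ of linear forms on ${\mathbb P}^d_K$. A chamber is a decreasing chain of lattices $(L_i)_{i\in{\mathbb Z}}$ with $L_{i+n}=\pi L_i$ and $\bigwedge^nL_i=\pi^i\bigwedge^n{\mathcal O}_K^n$. Its vertex $[L_i]$ has {\it type} $i\in S$, and the type of a simplex is the set $I$ of the types of its vertices. If $i<i'$ are consecutive integers in $I$, we call $\{i+1,\ldots,i'\}\subset S$ a {\it block} of $I$. The $|I|$ blocks partition $S$.

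The irreducible components $Y_x$ of $Y={\mathfrak X}\otimes k$ are indexed by the vertices $x$, and their non-empty intersections $Y_{\sigma}$ by the simplices $\sigma$. Each $Y_{\sigma}$ is smooth, proper and connected; for a chamber $C$ it is a $k$-rational point. Let $\Omega_m$ be the complement of the $k$-rational hyperplanes in ${\mathbb P}_k^{m-1}$. The open part $Y_{\sigma}^{\circ}$ of $Y_{\sigma}$ which meets no further component is $\prod_m\Omega_m$, where $m$ runs through the sizes of the blocks of the type of $\sigma$ (see \cite{mus}, \cite{res}). A quotient $u=\xi/\xi'$ of non-zero linear forms is a unit on $X$. Its order along $Y_x$, for $x=[L]$, is
$$\ord_x(u)=\ord_L(\xi)-\ord_L(\xi'),\quad\quad\ord_L(\xi)=\max\{a\in{\mathbb Z}\,|\,\xi\in\pi^aL\}.$$
Since $\Gamma\backslash{\mathfrak X}$ is strictly semistable, no $\gamma\ne1$ in $\Gamma$ takes a vertex to itself or to a neighbour. So every $Y_{\sigma}$ embeds into $Y_{\Gamma}=\Gamma\backslash Y$.

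We recall how $N$ is defined (\cite{hk} section 5, \cite{mono} section 1). Locally the log scheme $Y_{\Gamma}$ lifts to a normal crossings divisor ${\mathfrak Y}=\{t=0\}$ in a smooth formal $W(k)$-scheme ${\mathfrak Z}$, where $t$ lifts the section $\pi$ of the log structure. Put $\theta=\dlog(t)$, let $\widetilde{\omega}^{\bullet}=\Omega^{\bullet}_{\mathfrak Z}(\log{\mathfrak Y})\otimes{\mathcal O}_{\mathfrak Y}$ and let $\omega^{\bullet}$ be its quotient by the ideal generated by $\theta$. The local lifts fit into a simplicial formal scheme ${\mathfrak Y}_{\bullet}$ with an exact sequence
$$0\longrightarrow\omega^{\bullet}[-1]\stackrel{\wedge\theta}{\longrightarrow}\widetilde{\omega}^{\bullet}\longrightarrow\omega^{\bullet}\longrightarrow0.$$
Tensor it over $W(k)$ with the local system $M$ and take cohomology on the tube of $Y_{\Gamma}$. This gives a long exact sequence
\begin{gather}\ldots\longrightarrow\tH^m\longrightarrow H^m\stackrel{N}{\longrightarrow}H^m\stackrel{\wedge\theta}{\longrightarrow}\tH^{m+1}\longrightarrow\ldots\label{les}\end{gather}
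in which $H^m$ is the log convergent cohomology group identified with $H^m_{dR}(X_{\Gamma},M)$. Lifts of Frobenius with $t\mapsto t^q$ define $\varphi$ on $H^m$ and $\tH^m$, and $\varphi(\theta)=q\theta$.

Taking instead the tube of $Y_{\sigma}$ and the constant coefficients $K$, we get spaces $H^s(Y_{\sigma})$ and $\tH^s(Y_{\sigma})$, related by a sequence of the same shape. Cup product makes $\tH^*(Y_{\sigma})$ an algebra. Each $u=\xi/\xi'$ is a section of the group associated with the log structure of $Y$. It therefore has a class $\dlog(u)\in\tH^1(Y_{\sigma})$, given by the logarithmic derivatives of local lifts of $u$ and the logarithms of their ratios. All this is compatible with restriction to smaller strata.

\begin{lem}\label{basic} (a) For a chamber $C$ we have $\tH^*(Y_C)=\bigwedge K^S$, with $\varphi=q^s$ in degree $s$. If $x_i$ is the vertex of $C$ of type $i$, then $\dlog(u)=\sum_i\ord_{x_i}(u)\delta_i$ and $\theta=\sum_i\delta_i$.\\
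(b) If $\sigma$ has type $I$, then $\dim H^*(Y_{\sigma})\le b_I/2$, where
$$b_I=\prod_m\prod_{j=0}^{m-1}(1+q^j)$$
and $m$ runs through the sizes of the blocks of $I$.
\end{lem}

The proof is in section \ref{appsec}. The tubes of the irreducible components cover the tube of $Y_{\Gamma}$, so we have $\varphi$-equivariant \v{C}ech spectral sequences
\begin{gather}E_1^{r,s}=\KK^{r,s}\Rightarrow H^{r+s},\quad\quad\quad E_1^{r,s}=\tK^{r,s}\Rightarrow\tH^{r+s}.\label{cech}\end{gather}
Here $\KK^{r,s}$ is the space of $\Gamma$-invariant alternating cochains which assign to each oriented $r$-simplex $\sigma$ an element of $M\otimes_KH^s(Y_{\sigma})$, and $\tK^{r,s}$ is defined likewise with $\tH^s(Y_{\sigma})$. Both vanish unless $0\le r\le d$.

\section{The Burau representation and the maximum principle}
\label{burausec}

Let $\WW$ be the affine Weyl group, realized as the group of bijections $w$ of ${\mathbb Z}$ with $w(j+n)=w(j)+n$ and $\sum_{j=1}^n(w(j)-j)=0$. Its Coxeter generator $\rho_i$, for $i\in S$, interchanges $j$ and $j+1$ whenever $j\equiv i$. The element $w\rho_i$ is shorter than $w$ if and only if $i$ belongs to
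$$D(w)=\{i\in S\,|\,w(i)>w(i+1)\},$$
see \cite{bb} section 8.3. Note that $D(w)\ne S$.

The Hecke algebra $\HH$ is the $K$-algebra with generators $\tau_i$, $i\in S$, subject to the braid relations of $\WW$ and to
\begin{gather}(\tau_i-1)(\tau_i+q^{-1})=0.\label{quad}\end{gather}
It has a basis $(\tau_w)_{w\in\WW}$, where $\tau_w$ is the product of the $\tau_i$ along a reduced word for $w$. It acts on functions on chambers: $(\tau_wv)(C)$ is the mean of $v$ over the chambers at Weyl distance $w$ from $C$ (see \cite{im}, \cite{ab}). For $\tau_i$ these are the $q$ chambers which differ from $C$ exactly in the vertex of type $i$; together with $C$ they form an {\it $i$-panel}. Thus $\tau_iv=v$ means that $v$ is constant on each $i$-panel, and $\tau_iv=-q^{-1}v$ means that $v$ has sum zero on each $i$-panel.

Let $\WW_J$ and $\HH_J$ be generated by the $\rho_i$, resp.\ the $\tau_i$, with $i\in J$. The $\tau_w$ with $D(w)\subset I$ form a basis of $\HH$ as a right $\HH_J$-module. If $I\ne\emptyset$, then $\WW_J$ is the product of the symmetric groups of the blocks of $I$, and $\HH_J$ is semisimple. We will twice use the following consequence of (\ref{quad}) for a $K$-linear map $z$ between $\HH$-modules:
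\begin{gather}\mbox{if $z\tau_i$ and $\tau_iz$ agree on $e$, then they agree on $\tau_ie$.}\label{trick}\end{gather}

The {\it Burau representation} $B$ has basis $(e_i)_{i\in S}$ and
$$\tau_ie_i=e_{i+1},\quad\quad\tau_ie_{i+1}=q^{-1}e_i+(1-q^{-1})e_{i+1},\quad\quad\tau_ie_j=e_j\quad(j\ne i,i+1).$$
These are the usual Burau matrices, so they satisfy the braid relations. Each of them fixes a hyperplane and multiplies $a_i=e_i-e_{i+1}$ by $-q^{-1}$. Hence their exterior powers satisfy both the braid relations and (\ref{quad}), and $B^s=\bigwedge^sB$ is an $\HH$-module. It has the basis $e_A=\bigwedge_{j\in A}e_j$ (in any fixed order), for $A\subset S$ with $|A|=s$, and
\begin{gather}\tau_ie_A=\left\{\begin{array}{l@{\quad:\quad}l}e_A&i\notin A,\ i+1\notin A\\-q^{-1}e_A&i\in A,\ i+1\in A\\\pm e_{\rho_iA}&i\in A,\ i+1\notin A.\end{array}\right.\label{three}\end{gather}

For an $\HH$-module $V$ define a complex $\DD^{\bullet,s}(V)$ by
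$$\DD^{r,s}(V)=\bigoplus_{|I|=r+1}\Hom_{\HH_J}(B^s,V)\quad\quad(0\le r\le d),$$
with the alternating sums of the inclusions as differentials. It is $\Hom_{\HH}(P_{\bullet},V)$ for the complex
$$P_r=\bigoplus_{|I|=r+1}\HH\otimes_{\HH_J}B^s\quad\quad(0\le r\le d).$$
Admitting $I=\emptyset$ gives an augmentation $P_0\to P_{-1}=B^s$.

\begin{lem}\label{resol} $P_{\bullet}$ is a projective resolution of $B^s$.
\end{lem}

{\sc Proof:} The terms are projective because the $\HH_J$ with $I\ne\emptyset$ are semisimple. Filter $\HH\otimes_{\HH_J}B^s=\bigoplus_{D(w)\subset I}\tau_w\otimes B^s$ by the length of $w$. If $D(w)\not\subset I$, then $\tau_w\otimes B^s$ lies in the sum of the terms shorter than $w$. So the graded object of the augmented complex is a direct sum over $w$, and the summand for $w$ is $B^s$ tensored with the simplicial chain complex spanned by the sets $I$ with $D(w)\subset I\subset S$. It is exact since $D(w)\ne S$.\hfill$\Box$\\

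Now let $1\le s\le d$. For $A\subset S$ with $|A|=s$ define a translation $\lambda_A\in\WW$ by
$$\lambda_A(j)=j+n(n-s)\quad(j\in A),\quad\quad\lambda_A(j)=j-ns\quad(j\notin A),$$
and put $h_A=\tau_{\lambda_A}^2$. For any $\HH$-module $V$ define an operator $U$ on $\Hom_K(B^s,V)$ by
$$(Uz)(e_A)=h_A\,z(e_A).$$

\begin{lem}\label{homot} $U$ induces an endomorphism of $\DD^{\bullet,s}(V)$ which is homotopic to the identity.
\end{lem}

{\sc Proof:} We have $\rho_i\lambda_A=\lambda_{\rho_iA}\rho_i$, and we claim that in the three cases of (\ref{three})
\begin{gather}\tau_i\,\tau_{\lambda_A}=\tau_{\lambda_{\rho_iA}}\tau_i,\quad\quad\mbox{hence}\quad\quad\tau_ih_A=h_{\rho_iA}\tau_i.\label{comm}\end{gather}
In the first two cases $\rho_iA=A$ and $i\notin D(\lambda_A)$, so both sides are $\tau_{\lambda_A\rho_i}$. In the third case $i$ lies in $D(\lambda_A)$ and in $D(\lambda_{\rho_iA}^{-1})$. Thus $w=\lambda_A\rho_i=\rho_i\lambda_{\rho_iA}$ is shorter than both translations, and both sides are $\tau_i\tau_w\tau_i$.

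Suppose that $z$ commutes with $\tau_i$. In the three cases $\tau_ie_A$ is a multiple of $e_{\rho_iA}$, so
$$(Uz)(\tau_ie_A)=h_{\rho_iA}\tau_iz(e_A)=\tau_i(Uz)(e_A).$$
The remaining basis vectors are of the form $\pm\tau_ie_A$ with $A$ in the third case. By (\ref{trick}), $Uz$ commutes with $\tau_i$. So $U$ acts on $\DD^{\bullet,s}(V)$.

Apply this to the map $e\mapsto1\otimes e$ from $B^s$ to $\HH\otimes_{\HH_J}B^s$. We find that $h\otimes e_A\mapsto hh_A\otimes e_A$ is a well defined endomorphism of the augmented complex $P_{\bullet}$. It induces $U$ on $\DD^{\bullet,s}(V)$. An endomorphism of a projective resolution which lifts the identity is homotopic to the identity, so it remains to show $h_Ae_A=e_A$.

Call $w$ adapted to $A$ if $j<j'$ and $w(j)>w(j')$ imply $j\in A$ and $j'\notin A$. We claim that then $\tau_we_A=\pm e_{wA}$. For $w\ne1$ choose $i\in D(w)$. Then $i\in A$ and $i+1\notin A$, so $\tau_we_A=\pm\tau_{w\rho_i}e_{\rho_iA}$. As $w\rho_i$ is adapted to $\rho_iA$, the claim follows by induction on the length. Finally $\lambda_A$ is adapted to $A$ and $\lambda_AA=A$, so $\tau_{\lambda_A}e_A=\pm e_A$.\hfill$\Box$

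\begin{pro}\label{acyc} Let $V$ be a finite dimensional $\HH$-module such that the $\tau_i$ are self-adjoint for a positive definite hermitian form on $V\otimes_K{\mathbb C}$. If no non-zero vector is fixed by all $\tau_i$, then $\DD^{\bullet,s}(V)$ is acyclic for $1\le s\le d$.
\end{pro}

{\sc Proof:} The eigenvalues of $\tau_i$ lie in $\{1,-q^{-1}\}$. Hence $\|\tau_iv\|\le\|v\|$, with equality only if $\tau_iv=v$. So a vector fixed by a product of generators is fixed by each of its factors. Every generator occurs in $h_A$, because $\lambda_A$ has infinite order and so lies in no $\WW_J$ with $J\ne S$. Therefore $1-h_A$ is injective on $V$, and $1-U$ is an automorphism of the finite dimensional complex $\DD^{\bullet,s}(V)$. By Lemma \ref{homot} it is zero on cohomology.\hfill$\Box$

\section{The cohomology of the strata}
\label{stratasec}

We identify $K^S$ with the dual of $B$ by the pairing
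$$\langle f,e_i\rangle=qf_i-f_{i-1},$$
which is perfect since $q^n\ne1$. The transpose of $\tau_i$ is $f\mapsto f-q^{-1}\langle f,a_i\rangle\delta_i$. It fixes the hyperplane $a_i^{\perp}$ and multiplies $\delta_i$ by $-q^{-1}$.

Let $\sigma$ be a simplex of type $I$, and let $V_{\sigma}$ be the $\HH_J$-module of $K$-valued functions on the chambers containing $\sigma$. By Lemma \ref{basic}(a), restriction to the points $Y_C$ is a homomorphism of graded algebras
$${\rm res}:\tH^*(Y_{\sigma})\longrightarrow\prod_{C\supset\sigma}{\textstyle\bigwedge}K^S=\bigoplus_s\Hom_K(B^s,V_{\sigma}).$$

\begin{pro}\label{local} The map ${\rm res}$ is injective with image $Z=\bigoplus_s\Hom_{\HH_J}(B^s,V_{\sigma})$. Moreover $N=0$ on $H^*(Y_{\sigma})$.
\end{pro}

{\sc Proof:} Let $R$ be the algebra generated by the elements $z_u={\rm res}(\dlog(u))$ for $u=\xi/\xi'$. We show that $R=Z$ and $\dim Z=b_I$. This suffices: the long exact sequence and Lemma \ref{basic}(b) then give
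$$b_I=\dim R\le\dim\im({\rm res})\le\dim\tH^*(Y_{\sigma})=2\dim H^*(Y_{\sigma})-2\,{\rm rank}(N)\le b_I-2\,{\rm rank}(N).$$

{\it Step 1: $R\subset Z$.} Write an element of the target as $z=z'+\delta_i\wedge z''$, where $z'$ and $z''$ are functions with values in $\bigwedge a_i^{\perp}$. It commutes with $\tau_i$ if and only if on each $i$-panel $z'$ is constant and $z''$ has sum zero. This condition is stable under products, so $Z$ is a subalgebra.

Given a chamber $(L_j)_j$ and a linear form $\xi\ne0$, we have
$$\sum_L\ord_L(\xi)=\ord_{L_{i-1}}(\xi)+q\ord_{L_{i+1}}(\xi),$$
where $L$ runs through the $q+1$ lattices strictly between $L_{i-1}$ and $L_{i+1}$. To see this, scale $\xi$ so that $\ord_{L_{i-1}}(\xi)=0$. If $\xi\in L_{i+1}$, both sides vanish. Otherwise $\xi$ lies in exactly one $L$, and both sides are $-q$. Now let $f_j\in V_{\sigma}$ send a chamber to the order of $u$ at its vertex of type $j$, so that $z_u(e_j)=qf_j-f_{j-1}$. For $i\in J$ the formula says $(1+q\tau_i)f_i=f_{i-1}+qf_{i+1}$, and clearly $\tau_if_j=f_j$ for $j\ne i$. Hence $\tau_iz_u(e_i)=z_u(e_{i+1})$, and $\tau_iz_u(e_j)=z_u(e_j)$ for $j\ne i,i+1$. By (\ref{trick}), $z_u\in Z$.

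{\it Step 2: $R=Z$.} Fix a chamber $C=(L_j)_j$ containing $\sigma$ and choose $\xi_j\in L_{j-1}-L_j$. Then $\ord_{L_i}(\xi_j)=\lfloor(j-1-i)/n\rfloor$, so $z_u(C)=\delta_j$ for $u=\xi_{j+1}/\xi_j$. Thus evaluation at $C$ maps $R$ onto $\bigwedge K^S$.

The pointwise stabilizer $G_{\sigma}$ of $\sigma$ in ${\rm PGL}_n(K)$ permutes the finitely many chambers containing $\sigma$ transitively, and it preserves $R$ and $Z$. The orbits of its subgroup $G_C$ are the sets of chambers at a given Weyl distance $w\in\WW_J$ from $C$. If $z\in Z$ is $G_C$-invariant, then the value of $z(e)$ on such an orbit is $(\tau_wz(e))(C)=z(\tau_we)(C)$. So $z$ is determined by $z(C)$.

Let $R'$ be a $G_{\sigma}$-stable complement of $R$ in $Z$. If $R'\ne0$, there are $y\in R$ and $y'\in R'$ with $y(C)=y'(C)\ne0$. Averaging over $G_C$ does not change these values, and afterwards $y=y'$. This contradicts $R\cap R'=0$.

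{\it Step 3: $\dim Z=b_I$.} Each $\WW_J$-orbit of subsets of $S$ contains exactly one set $A$ which meets every block $\{i+1,\ldots,i+m\}$ in an initial segment $\{i+1,\ldots,i+l\}$, with $0\le l\le m$. Put $J'=\{j\in J\,|\,\rho_jA=A\}$. By (\ref{three}) the line $Ke_A$ is stable under $\HH_{J'}$, and it generates the $\HH_J$-module spanned by the $e_{wA}$, $w\in\WW_J$. That module has dimension $[\WW_J:\WW_{J'}]$, so it is $\HH_J\otimes_{\HH_{J'}}Ke_A$. Therefore
$$Z=\bigoplus_A\Hom_{\HH_{J'}}(Ke_A,V_{\sigma}).$$
Now $V_{\sigma}$ is the tensor product, over the blocks, of the spaces of functions on the full flags $L_i\supset\ldots\supset L_{i+m}$ in $L_i/L_{i+m}$. In each factor the summand for $A$ selects the functions which do not depend on $L_j$ for $i+l<j<i+m$, and which have sum zero when one $L_j$ with $i<j<i+l$ varies. For each of the $\binom{m}{l}_q$ choices of $L_{i+l}$ these form the Steinberg module of ${\rm GL}_l(k)$, of dimension $q^{l(l-1)/2}$ by the Solomon-Tits theorem \cite{ab}. We conclude with the $q$-binomial theorem,
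$$\sum_{l=0}^m\binom{m}{l}_q\,q^{l(l-1)/2}=\prod_{j=0}^{m-1}(1+q^j).$$
\hfill$\Box$

\section{The monodromy operator}
\label{monosec}

Since $N=0$ on every $H^*(Y_{\sigma})$, the rows of the spectral sequences (\ref{cech}) form exact sequences of complexes
\begin{gather}0\longrightarrow\KK^{\bullet,s-1}\stackrel{\wedge\theta}{\longrightarrow}\tK^{\bullet,s}\longrightarrow\KK^{\bullet,s}\longrightarrow0.\label{rows}\end{gather}
Since ${\rm res}$ is injective, $\varphi$ acts by $q^s$ on $\tK^{\bullet,s}$ and hence on $\KK^{\bullet,s}$. Also $\tK^{\bullet,s}=0$ for $s>n$, so $\KK^{\bullet,s}=0$ for $s>d$. It follows that both spectral sequences degenerate in $E_2$, that
$$H^m=\bigoplus_{r+s=m}H^{r,s},\quad\quad H^{r,s}=H^r(\KK^{\bullet,s}),$$
and that $\tH^{r,s}=H^r(\tK^{\bullet,s})$ is the $q^s$-eigenspace in $\tH^{r+s}$. Thus (\ref{les}) splits into exact sequences
\begin{gather}\tH^{r,s}\longrightarrow H^{r,s}\stackrel{N}{\longrightarrow}H^{r+1,s-1}\stackrel{\wedge\theta}{\longrightarrow}\tH^{r+1,s}.\label{four}\end{gather}
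By the functoriality of (\ref{cech}), the outer maps are induced by those in (\ref{rows}). So $N$ in (\ref{four}) has the same kernel and the same image as the connecting homomorphism $\partial$ of (\ref{rows}).

\begin{lem}\label{split} Let $M$ be unitary. There are decompositions $\KK^{\bullet,s}=\KK_0^{\bullet,s}\oplus\KK_1^{\bullet,s}$ and $\tK^{\bullet,s}=\tK_0^{\bullet,s}\oplus\tK_1^{\bullet,s}$, compatible with (\ref{rows}), such that\\
(a) $\tK_1^{\bullet,s}$ is acyclic for $1\le s\le d$;\\
(b) for $0\le s\le d$, the cohomology of $\KK_0^{\bullet,s}$ is $H^0(\Gamma,M)$ in degree $s$ and zero elsewhere.
\end{lem}

{\sc Proof:} The group $\Gamma$ acts on the set $S$ of types by rotations. Let $\Gamma'$ be the kernel, and let $V$ be the finite dimensional $\HH$-module of $\Gamma'$-equivariant $M$-valued functions on the chambers. A chamber has exactly one face of each type $I$. So Proposition \ref{local} identifies the complex of $\Gamma'$-invariant cochains with $\DD^{\bullet,s}(V)$, and
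$$\tK^{\bullet,s}=\DD^{\bullet,s}(V)^{\Gamma/\Gamma'}.$$
Here the finite group $\Gamma/\Gamma'$ acts through its action on $V$ and by rotating $S$.

The $\tau_i$ are self-adjoint for the form $\sum_{C\bmod\Gamma'}(v(C),v'(C))$ on $V\otimes_K{\mathbb C}$. Hence $V$ is the direct sum of the submodules
$$V_0=\bigcap_i\Ker(\tau_i-1),\quad\quad\quad V_1=\sum_i\im(\tau_i-1).$$
Both are stable under $\Gamma/\Gamma'$, which permutes the $\tau_i$. Put $\tK_a^{\bullet,s}=\DD^{\bullet,s}(V_a)^{\Gamma/\Gamma'}$ for $a=0,1$. Multiplication by $\theta$ acts on $V\otimes\bigwedge K^S$ through the second factor, so we can put $\KK_a^{\bullet,s}=\tK_a^{\bullet,s}/(\tK_a^{\bullet,s-1}\wedge\theta)$. Now (a) follows from Proposition \ref{acyc} for $V_1$.

The module $V_0=H^0(\Gamma',M)$ consists of the constant functions, and
$$\Hom_{\HH_J}(B^s,V_0)=V_0\otimes{\textstyle\bigwedge^s}\Bigl(\bigcap_{j\in J}a_j^{\perp}\Bigr).$$
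The map $f\mapsto(\langle f,a_i\rangle)_{i\in S}$ on $K^S$ has kernel $K\theta$, and its image consists of the vectors with sum zero. So it identifies $(\bigcap_{j\in J}a_j^{\perp})/K\theta$ with the kernel $K_0^I$ of the sum $K^I\to K$. Therefore
$$\KK_0^{\bullet,s}=(V_0\otimes Q^{\bullet,s})^{\Gamma/\Gamma'},\quad\quad\quad Q^{r,s}=\bigoplus_{|I|=r+1}{\textstyle\bigwedge^s}K^I_0.$$
Contraction with the sum gives exact sequences
$$0\longrightarrow{\textstyle\bigwedge^s}K_0^I\longrightarrow{\textstyle\bigwedge^s}K^I\longrightarrow{\textstyle\bigwedge^{s-1}}K_0^I\longrightarrow0\quad\quad(I\ne\emptyset).$$
The complex formed by the middle terms is the sum, over the $A\subset S$ with $|A|=s$, of the cochain complexes spanned by the sets $I\supset A$. For $1\le s\le d$ it is acyclic. So $H^r(Q^{\bullet,s})\cong H^{r-s}(Q^{\bullet,0})$ for $0\le s\le d$, compatibly with rotations. As $Q^{\bullet,0}$ is the cochain complex of a simplex, this proves (b).\hfill$\Box$

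\begin{satz}\label{main} Let $d\ge2$, or let $d=1$ and $M$ be unitary.\\
(a) $N^{s-r}:H^{r,s}\to H^{s,r}$ is bijective for all $r\le s$. Thus the monodromy weight conjecture holds for every $H^m_{dR}(X_{\Gamma},M)$.\\
(b) If $H^0(\Gamma,M)=0$, then $H^m_{dR}(X_{\Gamma},M)=0$ for $m\ne d$, and for $0\le r\le d+1$
$$F_{\Gamma}^r=\im(N^r)=\Ker(N^{d+1-r}),\quad\quad\dim F^r_{\Gamma}=(d+1-r)\dim H^d(\Gamma,M).$$
\end{satz}

{\sc Proof:} By (d)(i) of the introduction, $M$ is unitary in either case. Write $H^{r,s}=H_0^{r,s}\oplus H_1^{r,s}$ according to Lemma \ref{split}, and let $1\le s\le d$. The map $\partial:H^{r,s}\to H^{r+1,s-1}$ respects these decompositions. It is bijective on the second summands by \ref{split}(a). It is zero on the first summands, since by \ref{split}(b) at least one of them vanishes. So $\partial$, and hence $N$, has kernel $H_0^{r,s}$ and image $H_1^{r+1,s-1}$. We obtain
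\begin{gather}N:H_1^{r,s}\stackrel{\cong}{\longrightarrow}H_1^{r+1,s-1}\quad\quad(r\in{\mathbb Z},\ 1\le s\le d).\label{iso}\end{gather}
We have $H^{r,s}=H_1^{r,s}$ for $r\ne s$, and $H^{r,s}=0$ unless $0\le r,s\le d$. So (a) follows by iterating (\ref{iso}).

For $0\le s\le d$, (\ref{iso}) shows that $H_1^{r,s}$ is isomorphic to both $H_1^{r+s,0}$ and $H_1^{r+s-d,d}$. The former vanishes if $r+s>d$, and the latter vanishes if $r+s<d$. Under the hypothesis of (b) all $H_0^{r,s}$ vanish, so the entire cohomology is the sum of the terms of the chain
$$H^{0,d}\stackrel{N}{\longrightarrow}H^{1,d-1}\stackrel{N}{\longrightarrow}\ldots\stackrel{N}{\longrightarrow}H^{d,0}$$
of isomorphisms, and $N$ kills the last term. Hence $\im(N^r)$ and $\Ker(N^{d+1-r})$ are both equal to $\bigoplus_{j\ge r}H^{j,d-j}$. This is $F^r_{\Gamma}$ by (d)(ii) of the introduction. Finally $H^{d,0}=H^d(\Gamma,M)$, because $H^0(Y_{\sigma})=K$ and $\Gamma$ acts freely on the contractible building.\hfill$\Box$\\

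{\it Remark:} Let $\Phi_M$ be a $K[\Gamma]$-linear automorphism of $M$ with $\Phi_M^c=\alpha\in K$ for some $c\ge1$. The Frobenius considered in \cite{gk} is $\Phi=\Phi_M\varphi$. The two factors commute, so $\Phi$ preserves $H^{r,s}$ and $\Phi^c$ acts there by $\alpha q^{cs}$. Up to a shift, $\Phi$ thus has the same slope filtration as $\varphi$, and the same weight filtration if $\alpha$ is a Weil number. So Theorem \ref{main} covers this case too.

\section{Appendix: Betti numbers of the strata}
\label{appsec}

{\sc Proof of Lemma \ref{basic}:} (a) We may use a single lift near $Y_C$. The tube is then the subspace $\prod_{i\in S}t_i=0$ of the open unit polydisk with coordinates $t_i$, where $t_i$ lifts an equation of $Y_{x_i}$ and $t=\prod_it_i$. The complex $\widetilde{\omega}^{\bullet}$ is the exterior algebra on the $\dlog(t_i)$ over the ring of functions, and it decomposes according to the monomials in the $t_i$. If $t_i$ has exponent $\nu>0$ in a monomial, contraction with $\nu^{-1}t_i\partial/\partial t_i$ is a null homotopy of the corresponding part. These homotopies preserve convergence on the open polydisk. So $\tH^*(Y_C)$ is the exterior algebra over $K$ on the classes $\delta_i=\dlog(t_i)$. The Frobenius lift $t_i\mapsto t_i^q$ multiplies them by $q$. On $Y_C$ the section $u$ differs from $\prod_it_i^{\ord_{x_i}(u)}$ by an element of the finite group $k^{\times}$, which gives the formula for $\dlog(u)$.

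(b) Let ${\mathfrak Y}_{\sigma}$ be the intersection of the components of ${\mathfrak Y}_{\bullet}$ which correspond to the vertices of $\sigma$, and let ${\mathfrak D}$ be the normal crossings divisor cut out on it by the other components. The logarithmic Poincar\'e lemma (\cite{hk} Proposition 4.2, \cite{mono} Proposition 1.8) says that $H^*(Y_{\sigma})$ is also computed by $\omega^{\bullet}\otimes{\mathcal O}_{{\mathfrak Y}_{\sigma}}$ on the tube of $Y_{\sigma}$ in ${\mathfrak Y}_{\sigma}$. Taking residues along the components containing ${\mathfrak Y}_{\sigma}$ gives an exact sequence
$$0\longrightarrow\Omega^1_{{\mathfrak Y}_{\sigma}}(\log{\mathfrak D})\longrightarrow\omega^1\otimes{\mathcal O}_{{\mathfrak Y}_{\sigma}}\longrightarrow({\mathbb Z}^I/{\mathbb Z})\otimes{\mathcal O}_{{\mathfrak Y}_{\sigma}}\longrightarrow0.$$
So our complex has a filtration with graded pieces $\bigwedge^j({\mathbb Z}^I/{\mathbb Z})\otimes\Omega^{\bullet}_{{\mathfrak Y}_{\sigma}}(\log{\mathfrak D})[-j]$. The log convergent cohomology of a smooth proper variety with a strict normal crossings divisor is the rigid cohomology of the complement (\cite{shiho} section 2.4). Hence
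$$\dim H^*(Y_{\sigma})\le2^{|I|-1}\dim H^*_{rig}(Y_{\sigma}^{\circ}).$$
For $m\ge2$, forgetting the last coordinate exhibits $\Omega_m$ as the complement of $q^{m-1}$ disjoint sections of $\Omega_{m-1}\times{\mathbb A}^1\to\Omega_{m-1}$. For any smooth $k$-variety $T$, the Gysin sequence \cite{ber} and the homotopy invariance of rigid cohomology therefore give
$$\dim H^*_{rig}(T\times\Omega_m)\le(1+q^{m-1})\dim H^*_{rig}(T\times\Omega_{m-1}).$$
As $\Omega_1$ is a point, $\dim H^*_{rig}(Y_{\sigma}^{\circ})\le\prod_m\prod_{j=1}^{m-1}(1+q^j)=2^{-|I|}b_I$.\hfill$\Box$

\end{document}
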